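# Counting the faces of a random colored graph one vertex at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrance proved that the number of faces of a regular embedding of a uniform bipartite $(D+1)$-colored graph is asymptotically normal. We give a short proof that uses no representation theory and no local limit theorem. When the vertices are added one at a time, the possible face closures at each step are pairwise independent, and this is enough. The same argument gives Central Limit Theorems for the Gurau degree and for the genus of a uniform map. A separate short computation recovers Carrance's total variation estimate, with a smaller error term.

## 1. Introduction

Bipartite **$(D+1)$-colored graphs** encode orientable $D$-dimensional complexes, and they are the Feynman graphs of colored tensor models [GR12]. Carrance [Car19] studied such graphs under the uniform measure. Her main result on their topology is a Central Limit Theorem for the number of faces of a regular embedding [Car19, §2.2]. By the same method, she obtained one for the genus of a uniform map [Car19, §3.3].

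Her proof follows Chmutov and Pittel [CP16]. It first shows that the numbers of faces of the different types are almost independent, up to a parity constraint. This step uses the character bounds of Larsen and Shalev [LS08], dimension estimates from [Gam06] and the Murnaghan–Nakayama rule. A local limit theorem then removes the parity constraint. For maps, Budzinski, Curien and Petri [BCP19] later gave a proof without characters. They deduce the normal limit from a total variation theorem for general polygon gluings, which also tracks parity and is proved by a peeling exploration.

Our point is that the normal limit requires neither joint independence nor any control of parity. We reveal the graph vertex by vertex. When $m$ steps remain, a face of a given type is closed with conditional probability exactly $1/m$, and faces of two given types are both closed with probability $1/m^2$. Since $\sum 1/m$ diverges while $\sum 1/m^2$ converges, the theorem follows.

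The tools have a long history. With two colors, our exposure is a version of Feller's representation of the number of cycles of a permutation [Fel45]. Counting the faces closed along an exploration is common for random surfaces [PS06, FP10, CM22, CR23, BCP19]. In particular, Fleming and Pippenger [FP10] control double closures by following the configurations that allow them, as we do in Lemma 3.3. Lemma 2.5 is a characteristic function version of Poisson approximation for dependent events, in the spirit of [Fre74, Ser75]. The proof of Theorem 2.3 adapts Gowers's quasirandomness argument [Gow08] to class functions (see also [Sha16]). What we add is the simultaneous exposure of all the colors, and the observation that pairwise independence then suffices.

Section 2 treats the uniform model. The main result is Theorem 2.2, whose proof rests only on Lemmas 2.5 and 2.6 and on Lévy's continuity theorem. Section 3 treats uniform maps and the quartic model. No result of [Car19] is used.

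We write $[n]=\{1,\dots,n\}$ and $h_n=\sum_{m=1}^n 1/m$, and $\operatorname{cyc}(\sigma)$ denotes the number of cycles of a permutation $\sigma$. A sequence $(Y_n)$ is **asymptotically normal** if $(Y_n-\mathbb E Y_n)/\sqrt{\operatorname{Var}Y_n}$ converges in law to $\mathcal N(0,1)$. The dimension $D$ is fixed, and implicit constants may depend on it.

### Colored graphs and permutations

Permutations $\alpha_0,\dots,\alpha_D\in\mathfrak S_p$ define a bipartite graph with $p$ negative and $p$ positive vertices, each family being labelled by $[p]$. An edge of color $i$ joins the negative vertex $k$ to the positive vertex $\alpha_i(k)$. Every labelled bipartite $(D+1)$-colored graph arises in this way exactly once.

For $i\ne j$, the edges of colors $i$ and $j$ form disjoint cycles, called the **faces** of type $\{i,j\}$. Their number is
$$N_{ij}=\operatorname{cyc}(\alpha_i\alpha_j^{-1}).$$

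### Regular embeddings and Gurau degree

Let $\tau$ be a $(D+1)$-cycle on the colors. The associated **regular embedding** is obtained by gluing, for each color $i$, a disk along every face of type $\{i,\tau(i)\}$. It has
$$F_\tau=\sum_{i=0}^D N_{i,\tau(i)}$$
faces. The **Gurau degree** $\omega$ is half the sum, over all $\tau$, of the genera of these surfaces. Let $b_2=\sum_{i<j}N_{ij}$ be the total number of faces. For a connected graph, Euler's formula gives
$$\omega=\frac{(D-1)!}{2}\Big(\frac{D(D-1)}2\,p+D-b_2\Big).\tag{1.1}$$

## 2. Uniform model

Let $U^D_p$ be the graph defined by independent uniform permutations $\alpha_0,\dots,\alpha_D\in\mathfrak S_p$.

### 2.1. Connectedness

The following standard bound serves only to pass from $b_2$ to $\omega$.

**Lemma 2.1.** *For $D\ge2$, the graph $U^D_p$ is connected with probability $1-O(1/p)$.*

*Proof.* In a disconnected graph, all the $\alpha_i$ map some set of $j$ negative vertices onto one and the same set of $j$ positive vertices, with $1\le j\le p/2$. For $p\geq 2$, this has probability at most
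$$\sum_{1\le j\le p/2}\binom pj^{2-(D+1)}\le\sum_{1\le j\le p/2}\binom pj^{-1}\le\frac1p+\frac p2\binom p2^{-1}=O(1/p).\qquad\square\tag{2.1}$$

### 2.2. Degree

We prove the Central Limit Theorem for an arbitrary family of face types.

**Theorem 2.2.** *Let $D\ge1$, let $\mathcal P$ be a set of $r\ge1$ pairs of colors, and let $S=\sum_{\{i,j\}\in\mathcal P}N_{ij}$ in $U^D_p$. Then*
$$\mathbb E S=r\,h_p,\qquad \operatorname{Var}S=r\sum_{m=1}^p\Big(\frac1m-\frac1{m^2}\Big),$$
*and $S$ is asymptotically normal as $p\to\infty$. In particular, the number of faces $F_\tau$ of any regular embedding of $U^D_p$ is asymptotically normal.*

The last sentence is Carrance's theorem. For $D\ge2$ it is the case where $\mathcal P$ consists of the $D+1$ pairs $\{i,\tau(i)\}$, and for $D=1$ we have $F_\tau=2N_{01}$.

Carrance also compares the law of $F_\tau$ with a convolution, up to an error $O((\ln p)^D/p^{D-1})$ in total variation. We do not need this comparison, but it too has a short proof. By symmetry we may take $\tau=(0\,1\cdots D)$, and we read the colors modulo $D+1$. Let $q$ be the law of $\operatorname{cyc}(\sigma)$ for $\sigma$ uniform in $\mathfrak S_p$.

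**Theorem 2.3.** *For $D\ge2$ and $p\ge5$,*
$$\sum_{l_0,\dots,l_D}\Big|\mathbb P\big(N_{i,i+1}=l_i\text{ for all }i\big)-2\cdot\mathbf 1_{\{(D+1)p-\sum_i l_i\text{ even}\}}\prod_{i=0}^D q(l_i)\Big|\le\frac{2\big(1+\pi\sqrt{h_p}\big)}{\lfloor p/2\rfloor^{D-1}}.$$
*In particular, the law of $F_\tau$ is at total variation distance $O(\sqrt{\ln p}/p^{D-1})$ from the measure $l\mapsto 2\cdot\mathbf 1_{\{(D+1)p-l\text{ even}\}}\,q^{*(D+1)}(l)$.*

Taking for $\mathcal P$ the set of all pairs in Theorem 2.2, and using (1.1) and Lemma 2.1, we also get the limit law of the degree itself. In [Car19], only its mean and variance are considered.

**Corollary 2.4.** *Let $D\ge2$ and $r=D(D+1)/2$. Then*
$$\frac1{\sqrt{r h_p}}\Big(\frac{2\,\omega(U^D_p)}{(D-1)!}-\frac{D(D-1)}2\,p-D+r h_p\Big)\longrightarrow\mathcal N(0,1)\quad\text{in law.}$$

The proof of Theorem 2.2 uses one probabilistic lemma and one deterministic lemma. In a process with $n$ steps, we always write $m=n-k+1$ for the number of steps that remain just before step $k$.

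**Lemma 2.5.** *Fix $r>0$ and $c\ge0$. For each $n$, let $X_1,\dots,X_n$ be nonnegative integer random variables, adapted to a filtration $(\mathcal F_k)_{0\le k\le n}$, such that*
$$\mathbb E[X_k\mid\mathcal F_{k-1}]=\frac rm,\qquad \mathbb E[X_k(X_k-1)]\le\frac c{m^2}.$$
*Then $S=X_1+\dots+X_n$ has mean $rh_n$ and variance $rh_n+O(1)$, and it is asymptotically normal as $n\to\infty$.*

*Proof.* The variables $X_k-r/m$ are martingale differences. Hence $\mathbb ES=rh_n$ and
$$\operatorname{Var}S=\sum_{k=1}^n\Big(\mathbb E[X_k(X_k-1)]+\frac rm-\frac{r^2}{m^2}\Big)=rh_n+O(1).\tag{2.2}$$

Let $|z|=1$ and $u=z-1$, so that $\operatorname{Re}u\le0$. For every integer $x\ge0$, and every $w$ with $\operatorname{Re}w\le0$,
$$|z^x-1-xu|=\Big|u\sum_{j=0}^{x-1}(z^j-1)\Big|\le\frac{x(x-1)}2|u|^2,\qquad |e^w-1-w|\le\frac{|w|^2}2.$$
Put $\varphi_k=\mathbb E[z^{X_1+\dots+X_k}]$, with $\varphi_0=1$. Conditioning on $\mathcal F_{k-1}$ gives
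$$\varphi_k-\Big(1+\frac{ru}m\Big)\varphi_{k-1}=\mathbb E\big[z^{X_1+\dots+X_{k-1}}(z^{X_k}-1-X_ku)\big].$$
The two inequalities above therefore yield
$$\big|\varphi_k-e^{ru/m}\varphi_{k-1}\big|\le\frac{(c+r^2)|u|^2}{2m^2}.$$
Since $|e^{ru/m}|\le1$ and $\sum 1/m^2<2$, these errors add up to
$$\big|\mathbb E[z^S]-e^{rh_nu}\big|\le(c+r^2)|u|^2.$$

Now fix $t\in\mathbb R$ and take $z=\exp(\mathrm it/\sqrt{rh_n})$. Then $u\to0$ and $rh_nu=\mathrm it\sqrt{rh_n}-t^2/2+o(1)$. So the characteristic function of $(S-rh_n)/\sqrt{rh_n}$ converges to $e^{-t^2/2}$. Lévy's continuity theorem and (2.2) conclude the proof. $\square$

We now build the colored graph in $p$ steps. We start from the $p$ positive vertices, with no edges. **Step $k$** adds the negative vertex $k$ together with its $D+1$ edges. Just before step $k$, let
$$W_i=[p]\setminus\{\alpha_i(1),\dots,\alpha_i(k-1)\}$$
be the set of positive vertices that still lack their edge of color $i$. It has $m=p-k+1$ elements.

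**Lemma 2.6.** *Let $\alpha_0,\dots,\alpha_D$ be any permutations, and let $i\ne j$. Just before step $k$, there is a bijection $f=f_{ij}\colon W_i\to W_j$, determined by the previous steps, with the following properties. Write $x=\alpha_i(k)$ and $y=\alpha_j(k)$.*

1. *Step $k$ closes one face of type $\{i,j\}$ if $f(x)=y$, and none otherwise.*
2. *Initially $f$ is the identity. After step $k$, it is replaced by the bijection $f'$ defined on $W_i\setminus\{x\}$ by*
$$f'(v)=\begin{cases}f(v)&\text{if }f(v)\ne y,\\ f(x)&\text{if }f(v)=y.\end{cases}\tag{2.3}$$

*Proof.* We check by induction that the current subgraph of colors $i,j$ is a disjoint union of cycles and of $m$ paths, one from each $v\in W_i$ to a vertex $f(v)\in W_j$. Initially, the paths are the isolated positive vertices. Step $k$ links $y$ to $x$ through the new vertex. If $f(x)=y$, this turns a path into a cycle. Otherwise, it concatenates the path ending at $y$ with the path starting at $x$. In both cases the remaining paths are described by (2.3). $\square$

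*Proof of Theorem 2.2.* Let $\mathcal F_k$ be generated by the first $k$ steps. Let $X_k$ be the number of faces with type in $\mathcal P$ that are closed at step $k$, so that $S=X_1+\dots+X_p$.

Condition on $\mathcal F_{k-1}$. The vertices $x_i=\alpha_i(k)$ are then independent, and $x_i$ is uniform in $W_i$. By Lemma 2.6, a face of type $\{i,j\}$ is closed exactly on the event
$$A_{ij}=\{f_{ij}(x_i)=x_j\}.$$
As $f_{ij}$ is a bijection, $A_{ij}$ has probability $1/m$ given all the choices except $x_i$, and also given all the choices except $x_j$.

Given two distinct pairs of colors, the first contains a color that is absent from the second. Conditioning on the choices for all the other colors shows that the two events occur together with probability $1/m^2$. Hence
$$\mathbb E[X_k\mid\mathcal F_{k-1}]=\frac rm,\qquad\mathbb E[X_k(X_k-1)]=\frac{r(r-1)}{m^2}.$$
Lemma 2.5 applies, and (2.2) gives the exact variance. $\square$

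This completes the proof of the main theorem. We turn to Theorem 2.3, which is the only place where characters appear. We use two textbook facts about the irreducible characters $\chi$ of $\mathfrak S_p$.

- They are real, and orthonormal for the uniform measure.
- They satisfy Frobenius's formula [LZ04, Appendix A]. For conjugacy classes $C_0,\dots,C_D$, the number of tuples in $C_0\times\dots\times C_D$ whose product is the identity equals
$$\frac{|C_0|\cdots|C_D|}{p!}\sum_\chi\frac{\chi(C_0)\cdots\chi(C_D)}{\chi(1)^{D-1}}.\tag{2.4}$$

We also need a weak form of the classical lower bound on dimensions, which we prove for completeness.

**Lemma 2.7.** *For $p\ge5$, an irreducible representation $\rho$ of $\mathfrak S_p$ other than the trivial and sign representations has dimension at least $s=\lfloor p/2\rfloor$.*

*Proof.* The kernel of $\rho$ is a normal subgroup that does not contain the alternating group, so it is trivial. The transpositions $t_a=(2a-1\ \ 2a)$, for $a\in[s]$, commute. The space thus splits into joint eigenspaces of the $\rho(t_a)$, indexed by sign vectors in $\{\pm1\}^s$. Since $\rho(t_1)\ne\rho(t_2)$, some nonconstant sign vector occurs. Every permutation of the $t_a$ is realized by a conjugation, so all the rearrangements of this vector occur as well. There are at least $s$ of them. $\square$

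*Proof of Theorem 2.3.* The tuple $(\alpha_i\alpha_{i+1}^{-1})_{0\le i\le D}$ is uniform among the $(p!)^D$ tuples whose product is the identity. For $\sigma$ uniform in $\mathfrak S_p$, set
$$a_\chi(l)=\mathbb E\big[\chi(\sigma)\mathbf 1_{\{\operatorname{cyc}(\sigma)=l\}}\big],\qquad B_\chi=\sum_l|a_\chi(l)|\le\mathbb E|\chi(\sigma)|\le1.$$
Summing (2.4) over the classes with prescribed numbers of cycles gives
$$\mathbb P\big(N_{i,i+1}=l_i\text{ for all }i\big)=\sum_\chi\chi(1)^{1-D}\prod_{i=0}^Da_\chi(l_i).$$
For the trivial character, $a_\chi(l)=q(l)$. For the sign character, $a_\chi(l)=(-1)^{p-l}q(l)$. These two terms add up to the comparison measure in the statement. By Lemma 2.7, the sum to be bounded is thus at most
$$\sum_{\chi(1)>1}\chi(1)^{1-D}B_\chi^{D+1}\le\lfloor p/2\rfloor^{1-D}\sum_\chi B_\chi^2.$$

Bessel's inequality gives $\sum_\chi a_\chi(l)^2\le q(l)$. By the Cauchy–Schwarz inequality with the weights $w(l)=1+(l-h_p)^2/h_p$,
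$$\sum_\chi B_\chi^2\le\Big(\sum_l\frac1{w(l)}\Big)\Big(\sum_lw(l)q(l)\Big)\le\big(1+\pi\sqrt{h_p}\big)\cdot2.$$
For the first factor, we bounded the sum of a unimodal function by its maximum plus its integral. For the second, we used that $q$ has mean $h_p$ and variance at most $h_p$, by Theorem 2.2 with $r=1$.

The statement about $F_\tau$ follows by grouping the terms according to the value of $l_0+\dots+l_D$. $\square$

## 3. Uniform maps and the quartic model

Let $\delta$ be a uniform fixed-point-free involution of $[2p]$, and let $\psi$ be an independent uniform element of $\mathfrak S_{2p}$. They define a uniform labelled ribbon graph $M_p$ with $p$ edges. Its faces are the cycles of $\psi$, and its vertices are the cycles of $\delta\psi^{-1}$. As in [Car19], its **genus** is given by Euler's formula:
$$g_p=1+\frac{p-C_p}2,\qquad\text{where}\quad C_p=\operatorname{cyc}(\psi)+\operatorname{cyc}(\delta\psi^{-1}).$$
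Remark 3.4 shows that the convention for disconnected ribbon graphs does not matter.

**Theorem 3.1.** *The genus $g_p$ is asymptotically normal, with*
$$\mathbb E g_p=1+\frac p2-h_{2p},\qquad\operatorname{Var}g_p=\frac12\ln p+O(1).$$

The variance bound in [Car19] is $O((\ln p)^3)$.

The **quartic model** $Q^D_p$, for $D\ge2$, is the colored graph defined by the following permutations of $[2p]$. Draw independent uniform colors $\kappa_1,\dots,\kappa_p\in[D]$. For $i\in[D]$, let $\alpha_i$ be the product of the transpositions $(2a-1\ \ 2a)$ such that $\kappa_a=i$. Let $\alpha_0$ be uniform and independent of the rest.

**Theorem 3.2.** *For $D\ge2$, the number of faces of any regular embedding of $Q^D_p$ is asymptotically normal.*

We first encode $C_p$ as a face count. By conjugation, the law of $C_p$ given $\delta$ does not depend on $\delta$, so we fix $\delta$. Let $n=2p$, take $\alpha_0,\alpha_1$ independent and uniform in $\mathfrak S_n$, and set
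$$\alpha_2=\delta\alpha_0,\qquad\psi=\alpha_1\alpha_0^{-1}.$$
Then $\psi$ is uniform and $C_p=N_{01}+N_{21}$.

Build this 3-colored graph in $n$ steps as in Section 2, and let $(\mathcal F_k)$ be the corresponding filtration. Just before step $k$ we have $W_2=\delta(W_0)$, so Lemma 2.6 provides two bijections from $W_0$ to $W_1$:
$$f=f_{01},\qquad\tilde f=f_{21}\circ\delta.$$
Initially $f=\mathrm{id}$ and $\tilde f=\delta$. Given $\mathcal F_{k-1}$, the pair $(x,y)=(\alpha_0(k),\alpha_1(k))$ is uniform in $W_0\times W_1$. Both bijections are updated by the rule (2.3), with this same pair $(x,y)$. The contribution of step $k$ to $C_p$ is
$$X_k=\mathbf 1_{\{f(x)=y\}}+\mathbf 1_{\{\tilde f(x)=y\}}.$$
The two events need no longer be independent. They occur together with conditional probability $K_k/m^2$, where $K_k$ is the number of points at which $f$ and $\tilde f$ agree just before step $k$.

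**Lemma 3.3.** *For all $k\in[n]$, we have $\mathbb E K_k\le2$.*

*Proof.* Since $\delta$ has no fixed point, $K_1=0$. Let $k<n$ and condition on $\mathcal F_{k-1}$.

A point of agreement is removed from $W_0$ with probability $1/m$. Now consider a point $v$ with $f(v)\ne\tilde f(v)$. By (2.3), at most one of these two values changes. So $v$ can become a point of agreement only if
$$\big(y=f(v)\text{ and }f(x)=\tilde f(v)\big)\quad\text{or}\quad\big(y=\tilde f(v)\text{ and }\tilde f(x)=f(v)\big).$$
Each alternative determines $(x,y)$, and thus has probability $1/m^2$. There are at most $m$ such points $v$. Therefore
$$\mathbb E K_{k+1}\le\Big(1-\frac1m\Big)\mathbb E K_k+\frac2m,$$
and the claim follows by induction. $\square$

*Proof of Theorem 3.1.* We have
$$\mathbb E[X_k\mid\mathcal F_{k-1}]=\frac2m,\qquad\mathbb E[X_k(X_k-1)]=\frac{2\,\mathbb EK_k}{m^2}\le\frac4{m^2}.$$
By Lemma 2.5, $C_p$ is asymptotically normal, with mean $2h_{2p}$ and variance $2h_{2p}+O(1)$. The theorem follows from $g_p=1+(p-C_p)/2$. $\square$

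*Proof of Theorem 3.2.* We return to the permutations that define $Q^D_p$. By symmetry between the colors $1,\dots,D$, we may take $\tau=(0\,1\cdots D)$.

For $1\le i<D$, the pair $\{2a-1,2a\}$ contributes one cycle to $\alpha_i\alpha_{i+1}^{-1}$ if $\kappa_a\in\{i,i+1\}$, and two cycles otherwise. Summing over $i$ and $a$ gives
$$F_\tau=(2D-4)p+Z+R,\qquad Z=\#\{a:\kappa_a\in\{1,D\}\},\qquad R=N_{01}+N_{D0}.$$

If $D=2$, then $Z=p$, and $\delta=\alpha_2\alpha_1^{-1}$ is a deterministic involution without fixed points. Taking $\psi=\alpha_0\alpha_1^{-1}$ shows that $R$ has the law of $C_p$, so Theorem 3.1 applies.

If $D\ge3$, then $Z$ is binomial with parameters $p$ and $2/D<1$. It is asymptotically normal, with variance of order $p$. Each of the two terms of $R$ counts the cycles of a uniform permutation, so $\operatorname{Var}R\le4h_{2p}=o(p)$. Hence $F_\tau$ is asymptotically normal too. $\square$

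**Remark 3.4.** One may condition $M_p$ to be connected, or define its genus as the sum of the genera of its components. In both cases the normal limit is unchanged, and the mean and variance change by $o(1)$.

To see this, let $E$ be the event that $M_p$ is disconnected. On $E$, some union of $j$ cycles of $\delta$, with $1\le j\le p/2$, is stable under $\psi$. Since $\binom{2p}{2j}\ge\binom pj^2$, the bound (2.1) gives
$$\mathbb P(E)\le\sum_{1\le j\le p/2}\binom pj\Big/\binom{2p}{2j}=O(1/p).$$
For $\sigma$ uniform in $\mathfrak S_n$, the exposure with two colors gives $\mathbb E[2^{\operatorname{cyc}(\sigma)}]=\prod_{m=1}^n(1+1/m)=n+1$. By Markov's inequality,
$$\mathbb P\big(\operatorname{cyc}(\sigma)\ge\log_2(n+1)+t\big)\le2^{-t},$$
so that $\mathbb E[C_p^4]=O((\ln p)^4)$. The Cauchy–Schwarz inequality then yields
$$\mathbb E[C_p^2\mathbf 1_E]=O\big((\ln p)^2/\sqrt p\big).$$
This proves the claim for the conditioning. It also proves the claim for the sum of the genera, which differs from $g_p$ by at most $C_p\mathbf 1_E$.

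## 4. Conclusion

The three Central Limit Theorems of [Car19], for the uniform model, for uniform maps and for the quartic model, all come from the same exposure. Only the first two moments of the number of faces closed at each step are needed. The argument does not depend on the cyclic structure of a regular embedding, which is why it also gives the limit law of the Gurau degree of $U^D_p$.

Characters enter only in the finer estimate of Theorem 2.3, through Frobenius's formula and orthogonality. We have not revisited the results of [Car19] on bubbles and distances, nor its intermediate estimate conditional on given conjugacy classes, which our proofs bypass.
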